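\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bp}{\boldsymbol p}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\bt}{\mathbf t}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\dtv}{\operatorname{d_{TV}}}
\newcommand{\seg}[1]{\llbracket #1\rrbracket}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}

\title{\bf Cut trees of $\bp$-trees and inhomogeneous continuum\\
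random trees from a two-sided birthday problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broutin and Wang [\emph{Bernoulli}, vol.\ 23, pp.\ 2380--2433, 2017] proved that rescaled cut
trees of $\bp$-trees converge to the cut tree of an inhomogeneous continuum random tree (ICRT),
and that this limit is again an ICRT with the same parameter. We give a short proof, valid for all
parameters and for both the one-node and the complete cut tree. The tree and its cuts are read off
the two halves of a single Poissonized birthday problem, which converges in total variation on
bounded intervals. The late cuts are controlled by a geometric series, and the complete cut tree
is realized in $L^1$.
\end{abstract}

\section{Introduction}

Meir and Moon \cite{MM} asked how many random cuts it takes to isolate the root of a random tree.
For a conditioned Galton--Watson tree with finite variance, Janson \cite{Janson} found that the
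rescaled number of cuts has a Rayleigh limit, as does the height of a random vertex. This
coincidence reflects an identity between trees. Addario-Berry, Broutin and Holmgren \cite{ABH}
arranged the discarded parts of a Cayley tree along a path and obtained another Cayley tree.
Bertoin and Miermont \cite{BM} kept cutting in every component, and showed that the genealogy of
the fragments, the \emph{cut tree}, converges to a second Brownian continuum random tree. Analogues
are due to Abraham and Delmas \cite{AD2} for L\'evy trees and to Dieuleveut \cite{Die} for stable
trees.

Broutin and Wang \cite{BW} established both kinds of identity, with the corresponding limit
theorems, for the $\bp$-trees of Camarri and Pitman \cite{CP} and the ICRTs of Aldous and Pitman
\cite{AP}. Later work on these cut trees \cite{ADG,BHW} is mainly about recovering a tree from its
cut tree, and we know of no other proof of the limit theorems for a general parameter. The proof in
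\cite{BW} has several layers. The discrete identities are obtained by tracking one vertex, then
$k$ vertices, then all of them. The cutting measures on reduced trees are shown to converge in the
Gromov--Hausdorff--Prokhorov sense, and the fragment masses in the Skorokhod sense. Late cuts are
ruled out by changing and reversing time in the mass process. Finally, the measure on the limit is
supplied by Aldous' theory of leaf-tight families \cite{Aldous}.

Our aim is to prove the same theorems without these layers. We work with the time $\tau(x,y)$ at
which two points are separated, and rely on three observations.

First, the Poisson embedding of the birthday problem \cite{CP} builds the tree from coincidences
on the positive half-line. If the same processes run on the whole line, then \emph{the cuts are
the coincidences between a negative and a positive point}. One Poisson approximation in total
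variation therefore handles the tree and the cuts together, for every parameter. No convergence
of cutting measures or of mass processes is needed.

Second, the law of a path in a $\bp$-tree contains the weight of that path as a factor, and the
mean time needed to cut the path is inversely proportional to this weight. The two factors cancel,
and what remains is at most a geometric series. This gives an explicit bound on the late cuts.

Third, the map $x\mapsto\tau(x,\cdot)$ realizes the complete cut tree in $L^1$ of the mass measure.
The measure on the cut tree is then just an image measure.

The discrete identities all follow from one induction on the first cut. Ideas taken from earlier
work are listed at the end of Section~\ref{sec:results}.

\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{sec:prelim} recalls the models, and Section~\ref{sec:results} defines the cut trees
and states the results. Section~\ref{sec:discrete} is about a single $\bp$-tree. In
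Section~\ref{sec:limit} we prove the theorem, assuming the convergence of the first cuts between
finitely many points. That convergence is proved in Section~\ref{sec:birthday}.

\section{Notation, models and preliminaries}\label{sec:prelim}

In a discrete or real tree, $\seg{x,y}$ is the path from $x$ to $y$, endpoints included.

\subsection{$\bp$-trees and the birthday construction}

Let $\bp$ be a probability measure with full support on a finite set. A \emph{$\bp$-tree} is a
random rooted tree on this set with law
\begin{equation}\label{eq:pi}
\pi(\bt)=\prod_u p_u^{C_u(\bt)}=p_{r(\bt)}\prod_u p_u^{\deg(u)-1},
\end{equation}
where $C_u(\bt)$ is the number of children of $u$ and $r(\bt)$ is the root. The second expression
shows that the root has law $\bp$ and is independent of the unrooted tree. So rerooting at an
independent $\bp$-vertex preserves $\pi$.

We use the following construction of Camarri and Pitman \cite[Theorem 2 and Corollary 3]{CP}. Let
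$Y_0,Y_1,\dots$ be i.i.d.\ with law $\bp$. Let $r_1<r_2<\cdots$ be the indices $j$ for which
$Y_j\in\{Y_0,\dots,Y_{j-1}\}$, and join $Y_j$ to $Y_{j-1}$ for every other $j\ge1$.

\begin{itemize}
\item[(B)] The resulting tree, rooted at $Y_0$, is a $\bp$-tree. The vertices $Y_{r_a-1}$,
$a\ge1$, are i.i.d.\ with law $\bp$ and independent of it.
\end{itemize}

\subsection{The Gromov--Prokhorov topology}

Consider a complete separable metric space with a probability measure and finitely many marked
points; roots are always marked. Its \emph{distance array} lists the mutual distances of the marked
points and the terms of an i.i.d.\ sample. For a random space, the law of the array determines the
law of the Gromov--Prokhorov (GP) class. Convergence in distribution for GP is equivalent to
finite-dimensional convergence of the arrays \cite{GPW,Lohr}. The same holds for several spaces
jointly, with conditionally independent samples. We write GHP for the
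Gromov--Hausdorff--Prokhorov topology on compact measured spaces.

\subsection{Inhomogeneous continuum random trees}\label{sec:icrt}

Call $\bth=(\theta_i)_{i\ge0}$ \emph{normalized} if $\theta_0\ge0$,
$\theta_1\ge\theta_2\ge\dots\ge0$ and $\sum_{i\ge0}\theta_i^2=1$. For such a sequence, let
$\Pi(\bth)$ be the family of the following subsets of $\R$, called \emph{blocks}:
\begin{itemize}
\item for each $i\ge1$, a Poisson process $P_i$ of rate $\theta_i$ on $\R$;
\item the pair $\{y,x\}$, for each atom of a Poisson process of intensity $\theta_0^2\,dy\,dx$ on
$\{(y,x)\in\R^2:y<x\}$.
\end{itemize}
All these processes are independent. The first positive point of a block, if there is one, is its
\emph{joinpoint}, and its other positive points are \emph{cutpoints}. The mean number of cutpoints
in $[0,x]$ is at most $x^2/2$, so they can be listed as $\eta_1<\eta_2<\cdots$. Put $\eta_0=0$, and
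let $\eta_k^*$ be the joinpoint of the block of $\eta_k$. Start from $[0,\eta_1]$ and attach each
branch $(\eta_k,\eta_{k+1}]$, by its left end, at $\eta_k^*$. This turns $[0,\infty)$ into a real
tree $R(\bth)$ rooted at $0$. The negative half-line plays no part until
Section~\ref{sec:birthday}.

Let $\bTh$ be the set of normalized sequences with $\theta_0>0$ or $\sum_{i\ge1}\theta_i=\infty$.
For $\bth\in\bTh$, the \emph{ICRT} $\cT$ is the completion of $R(\bth)$. Write $\ell$ for its
length measure, which is Lebesgue measure on $[0,\infty)$, and $\beta_i$ for the joinpoint of
$P_i$. The cutting measure is
\[
\cL=\theta_0^2\,\ell+\sum_{i\ge1:\,\theta_i>0}\theta_i\,\delta_{\beta_i}.
\]
An interval of $[0,\infty)$ of length $\delta$ has mean $\cL$-mass at most
$\delta\sum_{i\ge0}\theta_i^2=\delta$. Since $\bth\in\bTh$, the Borel--Cantelli lemma shows that
almost surely every nontrivial interval has positive mass, and the total mass is infinite. In
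particular,
\begin{equation}\label{eq:pos}
0<\cL(\seg{\eta_a,\eta_b})<\infty\qquad\text{a.s., for }a\ne b.
\end{equation}
We use the following standard description of the mass measure; see \cite[Corollary 8]{AP} and
\cite[Theorem 3.1 and Proposition 3.2]{BR}.

\begin{itemize}
\item[(M)] The empirical measures of $(\eta_a)_{a\ge1}$ converge a.s.\ to a probability measure
$\mu$ with support $\cT$. If $(V_a)_{a\ge1}$ is an i.i.d.\ $\mu$-sample, then
$(\cT,\mu,\cL,(\eta_a)_{a\ge1})$ and $(\cT,\mu,\cL,(V_a)_{a\ge1})$ have the same law, up to
root-preserving isometry.
\end{itemize}
The measure $\cL$ may be included here because it is a function of the rooted measured tree
\cite[Theorem 2]{AMP}. (Directly: $\theta_i$ is the limit of the degree of $\beta_i$ in the subtree
spanned by $k$ leaves, divided by the length of that subtree. By the Hewitt--Savage law, such a
limit does not depend on the sample.)

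Let $\bp_n$ be probability measures on $[n]$ with $p_{n1}\ge\dots\ge p_{nn}>0$. Put
$\sigma_n^2=\sum_ip_{ni}^2$ and $\theta_{ni}=p_{ni}/\sigma_n$. The asymptotic regime is
\begin{equation}\tag{H}\label{H}
\sigma_n\to0\qquad\text{and}\qquad\theta_{ni}\to\theta_i\quad(i\ge1),
\qquad\text{with }\bth\in\bTh.
\end{equation}
Every $\bth\in\bTh$ arises in this way. Indeed, take $\bp_n$ proportional to the vector
$(\theta_i+\theta_0n^{-1/2}+n^{-1})_{1\le i\le n}$, whose $\ell^2$ norm tends to $1$ and whose
$\ell^1$ norm tends to infinity.

\section{Main results}\label{sec:results}

\subsection{The cutting procedures}

Let $T$ be a $\bp$-tree, $\sigma^2=\sum_up_u^2$ and $\theta_u=p_u/\sigma$. Each vertex $u$ is cut
at an independent exponential time $e_u$ of rate $\theta_u$. The vertices are thus removed in the
order of sampling from $\bp$ without replacement. In this setting we also write $\mu$ for $\bp$.
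In the ICRT, the cuts are the atoms $(t,z)$ of a Poisson process $\cP$ of intensity
$dt\otimes\cL(dz)$.

In both settings, let $V=V_1,V_2,\dots$ be an i.i.d.\ $\mu$-sample, independent of the cuts given
the tree. Let $\tau(x,y)$ be the infimum of the times of the cuts on $\seg{x,y}$, and set
\begin{equation}\label{eq:L}
L_t(x)=\int_0^t\mu\{y:\tau(x,y)>s\}\,ds=\int\big(\tau(x,y)\wedge t\big)\,\mu(dy),
\qquad t\in[0,\infty].
\end{equation}
The first integrand is the mass of the fragment containing $x$ at time $s$.

\subsection{The cut trees}

For a set $I$ of vertices and a rooted subtree $\bt$ of $T$, define $\cut_I(\bt)$ recursively. If
$\bt$ does not meet $I$, then $\cut_I(\bt)=\bt$. Otherwise, remove from $\bt$ the vertex $x$ that
is cut first, and root each remaining component $\bt_j$ at its neighbour of $x$. Then
$\cut_I(\bt)$ is rooted at $x$, and the subtrees of the children of $x$ are the $\cut_I(\bt_j)$.

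Taking for $I$ the whole vertex set gives the \emph{complete cut tree} $\cut(T)$, the genealogy of
the cuts. Taking $I=\{V\}$ gives the \emph{one-node cut tree} $\cut(T,V)$. It consists of a path
through the successive cuts of the fragment of $V$, each carrying the part which it discards.

For the ICRT, let $S_k$ be the real tree spanned by a root $\rho$ and points $U_1,\dots,U_k$ with
\begin{equation}\label{eq:G}
d(\rho,U_a)=L_\infty(V_a),\qquad
d(U_a,U_b)=L_\infty(V_a)+L_\infty(V_b)-2L_{\tau(V_a,V_b)}(V_a).
\end{equation}
The complete cut tree $\cut(\cT)$ is the completion of $\bigcup_kS_k$.

The \emph{piece} discarded by a cut $(t,z)$ is the set of all $y$ for which $(t,z)$ is the earliest
cut on $\seg{V,y}$. Take a segment $[0,L_\infty(V)]$, with root $\rho=0$ and other end $U$. Graft
each piece of positive mass, by its point $z$, at position $L_t(V)$. The completion of the result
is $\cut(\cT,V)$, and $\hat\mu$ denotes the image of $\mu$ on it. These are the definitions of
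\cite{BW}.

\subsection{Convergence and identities in law}

\begin{thm}[Broutin and Wang]\label{thm:main}
Let $\bth\in\bTh$.
\begin{enumerate}
\item[a)] Almost surely, $L_\infty(V)<\infty$, $\hat\mu$ is a probability measure, and
$k^{-1}\sum_{a\le k}\delta_{U_a}$ converges weakly to a probability measure $\nu$ on $\cut(\cT)$.
Given $\cT$ and $\cP$, the points $U_a$ are i.i.d.\ with law $\nu$.
\item[b)] Assume \eqref{H}. Let $T^n$ be a $\bp_n$-tree and $V^n$ an independent $\bp_n$-vertex.
Then, jointly in distribution for the GP topology,
\begin{align*}
(\sigma_nT^n,\bp_n)&\longrightarrow(\cT,\mu),\\
(\sigma_n\cut(T^n),\bp_n)&\longrightarrow(\cut(\cT),\nu),\\
(\sigma_n\cut(T^n,V^n),\bp_n,V^n)&\longrightarrow(\cut(\cT,V),\hat\mu,U).
\end{align*}
\item[c)] We have $(\cut(\cT),\nu)\eqd(\cT,\mu)$ and $(\cut(\cT,V),\hat\mu,U)\eqd(\cT,\mu,V)$.
\end{enumerate}
\end{thm}

In particular, $U$ is a $\hat\mu$-point of $\cut(\cT,V)$. Also, $\sigma_n$ times the number of cuts
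needed to isolate $V^n$ converges, jointly with the trees, to $L_\infty(V)$, and
\[
\Prob(L_\infty(V)>r)=\Prob(\eta_1>r)=e^{-\theta_0^2r^2/2}\prod_{i\ge1}(1+\theta_ir)e^{-\theta_ir}.
\]

\begin{cor}\label{cor:ghp}
Assume in addition that $\cT$ is a.s.\ compact and that $(\sigma_nT^n,\bp_n)\to(\cT,\mu)$ in
distribution for GHP. Then the three measured spaces in b) converge jointly in distribution for
GHP.
\end{cor}

\noindent\textbf{Remarks.}
\textbf{i.} Together these statements make up Theorems 3.1, 3.2 and 3.4--3.6 and Corollary 3.3 of
\cite{BW}, in the numbering of the arXiv version. We do not treat the reverse (shuffling)
transformation studied there. No result of \cite{BW} is used. About the models we assume only (B)
and (M), neither of which involves the cutting process. The first convergence in b), due to
\cite{CP}, is reproved along the way.

\textbf{ii.} The discrete identities in Proposition~\ref{prop:id} are from \cite{BW}, as is the plan
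of passing them to the limit. So is the observation that rerooting and the product form of $\pi$
lie behind them. Lemma~\ref{lem:mart} is the martingale estimate of \cite[Lemma 1]{BM}, which
\cite{BW} also uses. Estimating fragment masses by sampling goes back to \cite[Section 2.3]{AP98}.

\textbf{iii.} The description of $L_\infty$ as an average separation time appears in
\cite{AD1,AD2}, and in \cite[Example 4.7]{LVW}, where its convergence is derived under additional
tightness conditions. The right-hand side of the second formula in \eqref{eq:G} is studied as a
pseudo-metric on the original tree in \cite{BM,ADG}. Defining $\nu$ as an image of $\mu$ is
suggested in \cite[Section 1.4]{BM}, and image measures are constructed in \cite{ADG} under a
compactness assumption. The $L^1$ realization below needs no such assumption.

\section{Cutting down a $\bp$-tree}\label{sec:discrete}

\subsection{The law of the cut trees}

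\begin{prop}\label{prop:id}
For every fixed set $I$, the tree $\cut_I(T)$ is a $\bp$-tree.
\end{prop}

\begin{proof}
We use induction on the number of vertices, and may assume that $T$ meets $I$. The first vertex
cut, $x$, has law $\bp$ and is independent of $T$. So $T$ rerooted at $x$ is a $\bp$-tree. Condition
on $x$ and on the vertex sets $A_1,A_2,\dots$ of the subtrees of its children. By the product form
\eqref{eq:pi}, these subtrees are independent $\bp(\,\cdot\mid A_j)$-trees. The residual times
$e_u-e_x$, $u\ne x$, are independent of them, and are independent exponentials with rates
proportional to $p_u$. By induction, applying $\cut_I$ to each subtree preserves their conditional
joint law. Hence $\cut_I(T)$ has the law of $T$ rerooted at $x$.
\end{proof}

\subsection{The late cuts}

\begin{lem}\label{lem:tail}
For $K>0$, let $\psi(K)=\sum_u\theta_u(1-e^{-K\theta_u})$. Then
\[
\E\big[(\tau(V_1,V_2)-K)^+\big]\le 1/\psi(K).
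\]
Under \eqref{H}, the corresponding functions $\psi_n$ satisfy
$\varepsilon(K):=\limsup_n1/\psi_n(K)\to0$ as $K\to\infty$.
\end{lem}

\begin{proof}
By rerooting and (B), the path from $V_1$ to $V_2$ is distributed as $(Y_0,\dots,Y_{r_1-1})$. It
equals a given sequence $(v_1,\dots,v_j)$ of distinct vertices with probability
$p_{v_1}\cdots p_{v_j}\,q$, where $q=p_{v_1}+\dots+p_{v_j}$. Given this path, $\tau(V_1,V_2)$ is
exponential with rate $q/\sigma$, so its mean excess over $K$ is $(\sigma/q)e^{-Kq/\sigma}$. The
factor $q$ cancels. Dropping the condition that the vertices be distinct, we get
\[
\E\big[(\tau(V_1,V_2)-K)^+\big]
\le\sigma\sum_{j\ge1}\Big(\sum_up_ue^{-K\theta_u}\Big)^j
\le\frac{\sigma}{\sum_up_u(1-e^{-K\theta_u})}=\frac1{\psi(K)}.
\]
For the second claim, use $1-e^{-x}\ge xe^{-x}$, and $\theta_{ni}\le m^{-1/2}$ for $i>m$:
\[
\psi_n(K)\ge\sum_{i\le m}\theta_{ni}(1-e^{-K\theta_{ni}})
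+Ke^{-K/\sqrt m}\Big(1-\sum_{i\le m}\theta_{ni}^2\Big).
\]
Letting $n\to\infty$ and then $m\to\infty$ gives
$\liminf_n\psi_n(K)\ge\theta_0^2K+\sum_{i\ge1}\theta_i(1-e^{-K\theta_i})$. This tends to infinity
with $K$, because $\bth\in\bTh$.
\end{proof}

\subsection{Counting the cuts}

Let $N_t(v)=\#\{u:e_u=\tau(u,v)\le t\}$ be the number of cuts that hit the fragment of $v$ up to
time $t$.

\begin{lem}\label{lem:mart}
For each $a$, we have
$\E\big[\sup_t|\sigma N_t(V_a)-L_t(V_a)|^2\big]\le4\sigma\,\E[\tau(V_1,V_2)]$.
\end{lem}

\begin{proof}
Condition on $T$ and on $V_a=v$. The processes $m_u(t)=\I{e_u\le t}-\theta_u(t\wedge e_u)$ are
orthogonal martingales with brackets $\theta_u(t\wedge e_u)$. Since $\tau(u,v)\le e_u$,
\[
\sigma N_t(v)-L_t(v)=\sigma\sum_u\int_0^t\I{\tau(u,v)\ge s}\,dm_u(s).
\]
The integrands are predictable, so this is a martingale with bracket $\sigma L_t(v)$. Apply Doob's
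inequality, and note that $\E[L_\infty(V_a)]=\E[\tau(V_1,V_2)]$ by \eqref{eq:L}.
\end{proof}

\section{Cutting down an inhomogeneous continuum random tree}\label{sec:limit}

\subsection{An overview of the proof}

Let $V_0$ be the root of the tree. For $a\ne b$, write $d(a,b)$ for the distance between $V_a$ and
$V_b$, and $\tau(a,b)=\tau(V_a,V_b)$. Write $h(a,b)$ for the distance from $V_b$ to the earliest cut
on $\seg{V_a,V_b}$. In $\cT$ this cut exists by \eqref{eq:pos} and (M). Let
\[
Z_k=\big(d(a,b),\,h(a,b),\,\tau(a,b)\big)_{0\le a\ne b\le k}
\]
be the resulting array for $\cT$, and $Z_k^n$ the one for $\sigma_nT^n$.

\begin{prop}\label{prop:Z}
Assume \eqref{H} and fix $k$. One can couple $Z^n_k$ with $Z_k$ so that their $\tau$-entries all
agree with probability tending to $1$, and the differences between their other entries tend to $0$
in probability.
\end{prop}

The proof is in Section~\ref{sec:birthday}. Given the proposition, it remains to approximate the
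distances in the cut trees by functions of these arrays.

From now on we fix a sequence satisfying \eqref{H}; recall that one exists for every
$\bth\in\bTh$. By Proposition~\ref{prop:Z}, Lemma~\ref{lem:tail} and Fatou's lemma, the ICRT
satisfies
\begin{equation}\label{eq:tail}
\E\big[(\tau(V_1,V_2)-K)^+\big]\le\varepsilon(K).
\end{equation}

\subsection{The cut tree in $L^1$: Proof of Theorem~\ref{thm:main} a)}

By \eqref{eq:tail}, $\E[L_\infty(V)]=\E[\tau(V_1,V_2)]<\infty$. There are countably many pieces and
$V_2$ a.s.\ lies in one of them, so $\hat\mu$ has mass one.

Condition on $\cT$ and $\cP$, and put $f_x=\tau(x,\cdot)$. Then $\|f_x\|_1=L_\infty(x)$ is finite
for $\mu$-a.e.\ $x$, where the norm is that of $L^1(\mu)$. The function $\tau$ is jointly
measurable, since there are countably many cuts and each set $\{(x,y):z\in\seg{x,y}\}$ is closed.
As $L^1(\mu)$ is separable, $x\mapsto f_x$ is a measurable map into it. Let $\nu$ be the image of
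$\mu$ under this map.

For all $x,y,z$ we have
\[
\tau(x,z)\wedge\tau(y,z)=\tau(x,z)\wedge\tau(x,y),
\]
because both sides are the infimum of the cut times on the subtree spanned by $x,y,z$. With
$|f-g|=f+g-2(f\wedge g)$, this gives, for $s,t\in[0,\infty]$,
\[
\|f_x\wedge s-f_y\wedge t\|_1=L_s(x)+L_t(y)-2L_{s\wedge t\wedge\tau(x,y)}(x).
\]
So $s\mapsto f_x\wedge s$ traces a segment from $0$ to $f_x$. The segments for $x=V_1,\dots,V_k$
form an isometric copy of $S_k$, with $\rho=0$ and $U_a=f_{V_a}$. We may therefore identify
$\cut(\cT)$ with the closure of their union over all $k$ in $L^1(\mu)$.

The points $U_a=f_{V_a}$ are i.i.d.\ with law $\nu$. Hence their empirical measures converge a.s.\
to $\nu$, and $\nu$ is carried by their closure, which lies in $\cut(\cT)$. \qed

\subsection{Convergence of the cut trees: Proof of Theorem~\ref{thm:main} b) and c)}

\emph{The distance arrays.} The distances between $\rho,U_1,U_2,\dots$ in $\cut(\cT)$ are given by
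\eqref{eq:G}. In $\cut(\cT,V)$, put $W_1=U$, and let $W_b$ be the image of $V_b$ for $b\ge2$. Set
$(t_b,h_b)=(\tau(1,b),h(1,b))$ for $b\ge2$, and $(t_1,h_1)=(\infty,0)$. For $b\ne c$,
\begin{equation}\label{eq:H}
d(\rho,W_b)=L_{t_b}(V)+h_b,\qquad
d(W_b,W_c)=
\begin{cases}
d(b,c)&\text{if }t_b=t_c,\\
|L_{t_b}(V)-L_{t_c}(V)|+h_b+h_c&\text{otherwise.}
\end{cases}
\end{equation}

The ancestors of $v$ in $\cut(T^n)$, including $v$, are the cuts counted by $N_\infty(v)$, in
chronological order. Those shared with $w$ are the first $N_{\tau(v,w)}(v)$. The same cuts, for
$v=V^n$, form the path from the root to $V^n$ in $\cut(T^n,V^n)$. So \eqref{eq:G} and \eqref{eq:H}
also give the distances between the root and the sampled vertices in the rescaled discrete cut
trees. One only has to replace $L$ by $\sigma_nN$, and subtract $\sigma_n$ from the distances to
the root.

\smallskip
\emph{Approximation.} Fix $k$. Apart from $Z_k$, the formulas for the first $k$ points involve only
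the numbers $L_t(V_a)$ with $1\le a\le k$ and $t\in\{\infty\}\cup\{\tau(a,b):b\le k,\ b\ne a\}$.
They are Lipschitz in these numbers, with an absolute constant. For an integer $K$ and $m=K^4$,
define in both settings
\[
\tilde L_t(a)=\frac1m\sum_{c=k+1}^{k+m}\big(\tau(a,c)\wedge t\wedge K\big).
\]
Condition on the tree, the cuts and $V_1,\dots,V_k$, which determine $t$. The summands are then
i.i.d.\ with values in $[0,K]$. By \eqref{eq:L}, their mean differs from $L_t(V_a)$ by at most
$\int(\tau(V_a,y)-K)^+\mu(dy)$. Therefore
\[
\E\big|L_t(V_a)-\tilde L_t(a)\big|\le K/\sqrt m+\E\big[(\tau(V_1,V_2)-K)^+\big].
\]
For $\cT$, this is at most $1/K+\varepsilon(K)$ by \eqref{eq:tail}. For $T^n$,
Lemma~\ref{lem:tail} shows that $\E[\tau(V_1,V_2)]$ is bounded in $n$. So Lemmas~\ref{lem:tail} and
\ref{lem:mart} give
\[
\limsup_{n\to\infty}\E\big|\sigma_nN_t(V_a)-\tilde L_t(a)\big|\le1/K+\varepsilon(K).
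\]

\emph{Passing to the limit.} Substitute $\tilde L$ in \eqref{eq:G} and \eqref{eq:H}. For fixed $K$,
the resulting arrays converge jointly with $(d(a,b))_{a,b\le k}$, by Proposition~\ref{prop:Z}
applied with $k+m$. The case distinction in \eqref{eq:H} causes no difficulty, since the
$\tau$-entries agree with probability tending to $1$. Now $1/K+\varepsilon(K)\to0$. Hence, by
\cite[Theorem 3.2]{Bil}, the three true distance arrays converge jointly.

Given $\cT$, $\cP$ and $V$, the sequences $(V_a)$, $(U_a)$ and $(W_a)$, $a\ge2$, are i.i.d.\ with
laws $\mu$, $\nu$ and $\hat\mu$. Restricting them to three disjoint infinite sets of indices makes
them conditionally independent, and likewise in the discrete trees. This proves b).

By Proposition~\ref{prop:id}, conditionally on the sampled vertices, each of $T^n$, $\cut(T^n)$ and
$\cut(T^n,V^n)$ is a $\bp_n$-tree. The three arrays thus have the same law for every $n$, and so do
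their limits. This proves c). \qed

\subsection{The stronger topology: Proof of Corollary~\ref{cor:ghp}}

This subsection is not needed for Theorem~\ref{thm:main}.

\begin{lem}\label{lem:supp}
Almost surely, $\nu$ and $\hat\mu$ have full support.
\end{lem}

\begin{proof}
In $\cT$, the segment from the root to any $V_a$ lies in the closure of $\{V_c:c\ge2\}$. This is a
property of the distance array, so it also holds in both cut trees. It follows that $\nu$ has full
support, and that the support of $\hat\mu$ contains $\seg{\rho,U}$.

For the pieces, use (M) to take $V_a=\eta_a$. We claim that a.s., for every interval
$J\subset[0,\infty)$ with distinct rational endpoints and all rational $s,\delta>0$, some branch
attached in $J$ has length at most $\delta$ and carries no cut before time $s$.

For $x>\sup J$, let $\eta_k$ be the first cutpoint after $x$ with $\eta_k^*\in J$. It exists because
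$\cL(J)>0$, and it is a stopping time when the blocks are revealed from $0$ to the right. After it,
cutpoints arrive at rate at least $\cL([0,x])$, and $(\eta_k,\eta_k+\delta']$ has mean $\cL$-mass
at most $\delta'$. So for $\delta'\le\delta$, the branch $(\eta_k,\eta_{k+1}]$ fails with
probability at most $\E[e^{-\delta'\cL([0,x])}]+s\delta'$. Letting $x\to\infty$ and then
$\delta'\to0$ proves the claim.

Now let $y\ne z$ lie in the piece of a cut $(t,z)$. Every nontrivial subsegment of $\seg{z,y}$
contains such an interval $J$ in its interior. Taking $s>t$, the tip of the branch given by the
claim is a sample point of the same piece, within $\delta$ of $J$. Hence the support of $\hat\mu$
contains every piece.
\end{proof}

By Proposition~\ref{prop:id}, each of the three discrete spaces has the law of
$(\sigma_nT^n,\bp_n)$. The triple is therefore tight for GHP. Each coordinate of a subsequential
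limit is distributed as $(\cT,\mu)$, and so has full support. On the Borel set of fully supported
compact spaces, the map from the GHP class to the GP class is continuous and injective. By the
Lusin--Souslin theorem it has a measurable inverse on its image. Theorem~\ref{thm:main} b) thus
identifies every subsequential limit as the triple of the supports of $\mu$, $\nu$ and $\hat\mu$.
Lemma~\ref{lem:supp} completes the proof. \qed

\section{The two-sided birthday problem: Proof of Proposition~\ref{prop:Z}}\label{sec:birthday}

For any normalized $\bth$, we use the negative points of $\Pi(\bth)$ to cut $R(\bth)$:
\begin{center}
\emph{a point $-t<0$ in a block with joinpoint $z$ is a cut at time $t$ and location $z$.}
\end{center}
Let $Z_k(\bth)$ be the array defined as $Z_k$ was, for these cuts and the points
$\eta_0,\dots,\eta_k$ of $R(\bth)$.

\medskip
\noindent\textbf{The ICRT.}
Let $\bth\in\bTh$. The block $P_i$ cuts $\beta_i$ at rate $\theta_i$. The pairs $\{y,x\}$ with
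$y<0<x$ produce cuts with intensity $\theta_0^2\,dt\otimes\ell$. All these cuts come from parts of
the Poisson processes that are not used to build the tree. Given the tree, they therefore form a
Poisson process of intensity $dt\otimes\cL$. By (M), $Z_k(\bth)\eqd Z_k$.

\medskip
\noindent\textbf{The $\bp_n$-tree.}
Take $\bth^n=(0,\theta_{n1},\dots,\theta_{nn},0,\dots)$. List the positive points of
$P_1,\dots,P_n$ as $s_0<s_1<\cdots$, and let $Y_j$ be the index of the block containing $s_j$. The
$Y_j$ are i.i.d.\ with law $\bp_n$. They are independent of the gaps $s_0,s_1-s_0,\dots$, which are
i.i.d.\ exponentials with mean $\sigma_n$. By (B), we may construct $T^n$ from $(Y_j)$, with
$V_0=Y_0$ and $V_a=Y_{r_a-1}$. Let $-e_u$ be the last negative point of $P_u$. The $e_u$ are
independent exponentials of rates $\theta_{nu}$, independent of everything above.

Identify the vertex $u$ with the joinpoint of $P_u$, so that $e_u$ is the time of the first cut
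at $u$. In $R(\bth^n)$, the gap $(s_{j-1},s_j]$ is attached at the vertex $Y_{j-1}$. It ends at the
vertex $Y_j$ if $Y_j$ is new, and at the leaf $\eta_a$ if $j=r_a$. Thus $R(\bth^n)$ is $T^n$ with
one additional pendant edge from $V_a$ to $\eta_a$ for each $a\ge0$, and with i.i.d.\ exponential
edge lengths. Consequently:
\begin{itemize}
\item the $\tau$-entries of $Z_k(\bth^n)$ and $Z^n_k$ are equal;
\item given $(Y_j)$ and $(e_u)$, each other entry $X$ of $Z_k(\bth^n)$ is a sum of some number $M$
of independent exponentials with mean $\sigma_n$, and the corresponding entry of $Z^n_k$ is within
$2\sigma_n$ of $\sigma_nM$.
\end{itemize}
By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\Prob\big(|X-\sigma_nM|>\delta(1+\sigma_nM)\big)\le\sigma_n/\delta^2,\qquad\delta>0.
\end{equation}

\medskip
\noindent\textbf{Poisson approximation.}
Let $\Pi_K(\bth)$ be the collection of those sets $B\cap[-K,K]$, $B\in\Pi(\bth)$, that have at
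least two points. We write $\dtv$ for the total variation distance between laws.

\begin{lem}\label{lem:tv}
Under \eqref{H}, $\dtv(\Pi_K(\bth^n),\Pi_K(\bth))\to0$ for every $K$.
\end{lem}

\begin{proof}
Put $w=2K$. Compare the contribution of $P_i$ to $\Pi_K$ with that of a Poisson process of pairs of
intensity $\theta_i^2$, and write $\lambda=w\theta_i$. The first is a single pair with probability
$e^{-\lambda}\lambda^2/2$, and the second with probability $e^{-\lambda^2/2}\lambda^2/2$. In both
cases the pair is uniformly distributed. Any other nonempty outcome has probability at most
$\lambda^3/6$ and $\lambda^4/8$ respectively. For $\lambda\le1$, the two laws are therefore within
\[
\tfrac12\lambda^2\,\big|e^{-\lambda}-e^{-\lambda^2/2}\big|+\lambda^3/6+\lambda^4/8\le\lambda^3
\]
in total variation. For $\lambda>1$ the bound $\lambda^3$ is trivial.

Make this replacement for all $i>m$. For any normalized sequence, the total cost is at most
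$w^3\sum_{i>m}\theta_i^3\le w^3/\sqrt m$. What remains is $P_1,\dots,P_m$ and one Poisson process of
pairs, of intensity $1-\sum_{1\le i\le m}\theta_i^2$. The total variation distance between two
Poisson processes is at most the $L^1$ distance between their intensities. Hence
\[
\dtv(\Pi_K(\bth^n),\Pi_K(\bth))\le\frac{2w^3}{\sqrt m}+w\sum_{i=1}^m|\theta_{ni}-\theta_i|
+\frac{w^2}2\Big|\sum_{i=1}^m(\theta_{ni}^2-\theta_i^2)\Big|.
\]
Let $n\to\infty$, and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
The collection $\Pi_K$ determines the cutpoints in $[0,K]$ and their joinpoints. It also determines
all cuts whose time and location are at most $K$. Let $E_K$ be the event that $\eta_k\le K$ and that
all $\tau$-entries of the array are at most $K$. Then $E_K$, and the value of the array on $E_K$,
are measurable functions of $\Pi_K$, and these functions do not depend on the parameter. So
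\[
\dtv(Z_k(\bth^n),Z_k(\bth))\le\dtv(\Pi_K(\bth^n),\Pi_K(\bth))+\Prob_{\bth}(E_K^c).
\]
By \eqref{eq:pos}, the last term tends to $0$ as $K\to\infty$. Lemma~\ref{lem:tv} then allows us to
couple $Z_k(\bth^n)$ and $Z_k$ so that they are equal with probability tending to $1$.

In particular, each entry $X$ is tight. By \eqref{eq:cheb} with $\delta=1/2$, so is $\sigma_nM$.
Using \eqref{eq:cheb} again, $X-\sigma_nM\to0$ in probability. Thus $Z^n_k$ has the same
$\tau$-entries as $Z_k(\bth^n)$, and the differences between their other entries tend to $0$ in
probability.
\end{proof}

\end{document}
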